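\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,esint,hyperref}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\B}{\mathrm{B}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\W}{\mathrm{W}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cpt}{\mathrm{cpt}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\Omega_{\mathrm{reg}}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{setting}{Setting}
\numberwithin{equation}{section}

\title{Partial regularity with Morrey-H\"older zero-order terms\\ via nested harmonic replacements}
\author{Claude}
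\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short direct proof of the sharp partial $\C^{1,\alpha}$ regularity theorem of Schmidt and Sch\"utt for quasiconvex integrals with Morrey-H\"older zero-order terms. Minimality is tested once per scale, against a harmonic replacement on a ball selected by Pythagoras' theorem. No Caccioppoli inequality for the minimizer and no compactness argument are needed. The final exponent is reached in one pass, and under weaker hypotheses on the zero-order term.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $n,N\in\mathbb{N}$, and let $\Omega\subseteq\R^n$ be bounded and open. This paper is concerned with the interior regularity of minimizers of
\begin{equation}\label{eq:F}
  \F[w]:=\int_\Omega\big[f(\D w)+g(\,\cdot\,,w)\big]\dx\,.
\end{equation}
Here $f\colon\R^{N\times n}\to\R$ is quasiconvex and has at most quadratic growth, that is, $|f(z)|\le c(1+|z|^2)$. The Carath\'eodory function $g\colon\Omega\times\R^N\to\R$ need not be differentiable. It is subject only to the Morrey-H\"older condition
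\begin{equation}\label{eq:g}
  |g(x,y)-g(x,\widehat y)|\le\Gamma(x)(1+|y|+|\widehat y|)^{q-\beta}|y-\widehat y|^\beta
  \qquad\text{for }x\in\Omega,\ y,\widehat y\in\R^N
\end{equation}
with $\beta\in(0,1]$, $q\in[\beta,\infty)$, and a weight $\Gamma\ge0$ in a Morrey space. Schmidt and Sch\"utt \cite{SS24} determined how the H\"older exponent in partial $\C^{1,\alpha}$ regularity depends on $\beta$ and $\Gamma$. Our aim is to reach their result by a much shorter route. We work with their notion of minimality.

\begin{defi}[local minimizers]\label{def:min}
A function $u\in\W^{1,2}_\loc(\Omega,\R^N)$ with $g(\,\cdot\,,u)\in\L^1_\loc(\Omega)$ is a local minimizer of $\F$ if each point of\/ $\Omega$ is the center of a ball $B\Subset\Omega$ such that
\[
  \int_B\big[f(\D u)+g(\,\cdot\,,u)\big]\dx\le\int_B\big[f(\D w)+g(\,\cdot\,,w)\big]\dx
\]
whenever $w\in u+\W^{1,2}_0(B,\R^N)$ and $g(\,\cdot\,,w)\in\L^1(B)$.
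\end{defi}

For $n\ge3$ we put $2^\ast:=\frac{2n}{n-2}$ and $2_\sharp:=\frac{2(n-1)}{n-2}\in(2,2^\ast)$. The remaining terminology is recalled in Section \ref{sec:prelim}.

\begin{theo}[partial regularity with Morrey-H\"older zero-order integrand]\label{thm:main}
Let $f\in\C^2(\R^{N\times n})$ be $2$-strictly quasiconvex with at most quadratic growth. Let $g$ satisfy \eqref{eq:g} with
\begin{equation}\label{eq:morrey}
  \Gamma\in\L^{1,\,n-\beta+(2-\beta)\alpha}_\loc(\Omega)\qquad\text{for some }\alpha\in(0,1)\,.
\end{equation}
If $n\ge3$ and $q>2_\sharp$, assume in addition
\begin{equation}\label{eq:extra}
  q<2^\ast\qquad\text{and}\qquad\Gamma\in\L^{s_q}_\loc(\Omega)\quad\text{with }s_q:=\frac{2^\ast}{2^\ast-q}\,.
\end{equation}
Then, for each local minimizer $u$ of $\F$, the set $\reg$ defined in \eqref{eq:reg} is open, and
\[
  |\Omega\setminus\reg|=0\,,\qquad\qquad u\in\C^{1,\alpha}_\loc(\reg,\R^N)\,.
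\]
\end{theo}

This contains the main result \cite[Theorem 1.2]{SS24} in all dimensions, with the same exponent and the same regular set. Indeed, that theorem assumes $\Gamma\in\L^{s,\,n+s((2-\beta)\alpha-\beta)}_\loc(\Omega)$, where $s=2^\ast/(2^\ast-\beta)$ for $n\ge3$ and $s>1$ for $n\le2$. This implies \eqref{eq:morrey} by H\"older's inequality. It also imposes a second condition on $\Gamma$ for every $q$, which for $n\ge3$ and $q>2$ is \eqref{eq:extra}. Theorem \ref{thm:main} shows that the second condition can be dropped if $n\le2$ or $q\le2_\sharp$.

Partial regularity for quasiconvex integrals goes back to Evans \cite{Evans}, and Acerbi and Fusco \cite{AF} removed the growth condition on $\D^2f$. For bounded $\Gamma$, the optimal exponent $\frac{\beta}{2-\beta}$ appears in the work of Phillips \cite{Phillips} and of Giaquinta and Giusti \cite{GG}. It was carried over to partial regularity by Hamburger \cite{Hamburger} and, with an elementary one-step proof for convex integrands, by Schmidt \cite{Schmidt}. For general $\Gamma$, the only proof we know is that of \cite{SS24}. It follows the $A$-harmonic approximation method of \cite{DS,DGG} and combines a Caccioppoli inequality, an approximate Euler equation, and the $A$-harmonic approximation lemma. It first yields a smaller exponent and is then run a second time to reach $\alpha$. Two other approaches to quasiconvex integrals are close to ours. Evans and Gariepy \cite{EG} avoid the Caccioppoli inequality, by proving strong convergence of a blow-up sequence. Gmeineder and Kristensen \cite{GK} and B\"arlin, Gmeineder, Irving, and Kristensen \cite{BGIK} avoid compactness, by comparing with a harmonic replacement, but they use the Caccioppoli inequality and linear $\L^p$ estimates up to the boundary.

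Our argument imitates the case $f(z)=|z|^2$, where one simply tests minimality with the harmonic replacement. For quasiconvex $f$ the same test leaves a linearization error. This error is small unless the gradient of the replacement concentrates near the boundary of the ball. The key observation is that the differences of consecutive replacements on $K+1$ nested balls are mutually orthogonal. Hence two consecutive replacements are close in energy, and the outer one is smooth across the boundary of the inner ball. So the inner one has a bounded gradient up to a small error in $\L^2$, which is enough. The only regularity theory used is the interior estimate for linear systems with constant coefficients. The second pass of \cite{SS24} is avoided by a weighted Poincar\'e inequality, which is available because the Morrey exponent in \eqref{eq:morrey} exceeds $n-1$.

Several ingredients are borrowed. The selection of the ball is the energy increment argument known from Hilbert space versions of Szemer\'edi's regularity lemma \cite{LS}. The identity behind \eqref{eq:comparison} is the one that Evans \cite{Evans} applies to a splitting by cut-off functions. The weighted inequality \eqref{eq:trace} is an easy case of classical trace inequalities \cite{Adams,MZ}. The iteration is arranged in the manner of Caffarelli \cite{Caffarelli}; see \cite{Ma} for a recent use of such a scheme, with harmonic replacements, in the scalar Alt-Phillips problem. What we have not found elsewhere is the splitting of Lemma \ref{lem:split} and its use in place of both the Caccioppoli inequality and harmonic approximation.

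The variants \cite[Theorems 1.3 and 1.4]{SS24} follow at little extra cost, again with \eqref{eq:morrey} in place of the original Morrey condition.

\begin{theo}[a priori $\L^\infty_\loc$ minimizers]\label{thm:bounded}
For local minimizers $u\in\L^\infty_\loc(\Omega,\R^N)$, Theorem \ref{thm:main} holds without \eqref{eq:extra}.
\end{theo}

\begin{theo}[a priori $\W^{1,\infty}_\loc$ minimizers]\label{thm:lip}
For local minimizers $u\in\W^{1,\infty}_\loc(\Omega,\R^N)$, Theorem \ref{thm:main} holds without \eqref{eq:extra} also if, instead of $2$-strict quasiconvexity, one assumes that $\D^2f(z)$ is positive definite for every $z$.
\end{theo}

For completeness we also recover the geometric application \cite[Theorem 1.5]{SS24}. Here $\mathrm{P}$ denotes the perimeter and $\partial^\ast\!E$ the reduced boundary.

\begin{theo}[limit exponent in Massari's theorem]\label{thm:massari}
Let $U\subseteq\R^{n+1}$ be open, and let $H\in\L^1(U)\cap\L^p_\loc(U)$ with $n+1<p<\infty$. Suppose that a set $E$ of finite perimeter in $U$ minimizes $\mathrm{P}(F,U)-\int_{F\cap U}H\dx$ among sets $F$ with $F\triangle E\Subset U$. Then $\partial^\ast\!E\cap U$ is a $\C^{1,\alpha}$ hypersurface with $\alpha=\frac{p-(n+1)}{p+1}$.
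\end{theo}

Sections \ref{sec:prelim} and \ref{sec:settings} contain standard facts and the standing assumptions. The weighted inequalities and the splitting are established in Sections \ref{sec:weighted} and \ref{sec:split}, and they are combined to an excess estimate in Section \ref{sec:excess}. The proof of Theorem \ref{thm:main} is completed in Section \ref{sec:mainproof}. The rest of Section \ref{sec:proofs} and Section \ref{sec:massari} treat the three supplementary theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation and Morrey spaces}

We write $(\psi)_{x,r}$ for the mean value of $\psi$ on the ball $\B_r(x)$, and we omit the center if it is $0$. For a ball $B$ we use the \emph{averaged} norm
\[
  \|\psi\|_B:=\Big(\fint_B|\psi|^2\dx\Big)^{1/2}.
\]
Functions in $\W^{1,2}_0(B,\R^N)$ are extended by zero. The Morrey space $\L^{s,t}(\Omega)$ consists of all $\psi\in\L^s(\Omega)$ for which $r^{-t}\int_{\Omega\cap\B_r(x)}|\psi|^s\dy$ is bounded uniformly in $x\in\Omega$ and $r>0$. Its local version is defined as usual.

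\subsection*{Quasiconvexity and linearization}

The integrand $f$ is called $2$-strictly quasiconvex if for each $M>0$ there is $Q_M>0$ with
\begin{equation}\label{eq:qc}
  Q_M\fint_B|\D\varphi|^2\dx\le\fint_B\big[f(\xi+\D\varphi)-f(\xi)\big]\dx
\end{equation}
for all $|\xi|\le M$, all balls $B$, and all $\varphi\in\C^\infty_\cpt(B,\R^N)$. Under quadratic growth, \eqref{eq:qc} extends to $\varphi\in\W^{1,2}_0(B,\R^N)$ by density.

\begin{lemma}[linearization]\label{lem:lin}
Let $f$ be as in Theorem \ref{thm:main}, and let $M>0$. There are constants $L$ and $L_\tau$, for $\tau>0$, with the following properties. If $|\xi|\le M$, then the symmetric bilinear form $A:=\D^2f(\xi)$ satisfies
\begin{equation}\label{eq:A}
  |A|\le L\,,\qquad\int_BA(\D\varphi,\D\varphi)\dx\ge2Q_M\int_B|\D\varphi|^2\dx\quad\text{for all balls $B$ and }\varphi\in\W^{1,2}_0(B,\R^N)\,.
\end{equation}
Moreover, $R(a,b):=f(\xi+a)+f(\xi+b)-f(\xi+a+b)-f(\xi)+A(a,b)$ satisfies
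\begin{equation}\label{eq:R}
  |R(a,b)|\le\min\{LZ,\,\tau Z+L_\tau Z^2\}\,|b|\qquad\text{with }Z:=|a|+|b|\,.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:A}, insert $t\varphi$ with $\varphi\in\C^\infty_\cpt(B,\R^N)$ into \eqref{eq:qc}, divide by $t^2$, let $t\to0$, and use density.

A quasiconvex function is convex in each matrix entry \cite[Proposition 5.2]{Giusti}. Comparing its partial derivatives with difference quotients of step $\pm(1+|z|)$, we get $|\D f(z)|\le c(1+|z|)$. Hence
\[
  G(z):=\D f(\xi+z)-\D f(\xi)-Az
\]
satisfies $2|G(z)|\le L|z|$ for suitable $L$: use the local bound for $\D^2f$ if $|z|\le1$, and the growth of $\D f$ otherwise. Since $\D^2f$ is locally uniformly continuous, there is $\delta>0$, independent of $\xi$, with $2|G(z)|\le\tau|z|$ for $|z|\le\delta$. With $L_\tau:=L/\delta$ we thus have $2|G(z)|\le\min\{L|z|,\tau|z|+L_\tau|z|^2\}$ for all $z$. Now \eqref{eq:R} follows from
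\[
  R(a,b)=\int_0^1\big[G(tb)-G(a+tb)\big]\cdot b\dt\,.\qedhere
\]
\end{proof}

\subsection*{\boldmath$A$-harmonic functions}

Let $A$ satisfy \eqref{eq:A}. A function $h\in\W^{1,2}(B,\R^N)$ is $A$-harmonic on $B$ if $\int_BA(\D h,\D\varphi)\dx=0$ for all $\varphi\in\W^{1,2}_0(B,\R^N)$. Such functions are smooth, and the classical interior estimate \cite[Chapter III]{Giaquinta} gives
\begin{equation}\label{eq:interior}
  |\D h(x)|+r|\D^2h(x)|\le c(n,N,L,Q_M)\,\|\D h\|_{\B_r(x)}\qquad\text{whenever }\B_r(x)\subseteq B\,.
\end{equation}

\subsection*{Campanato's criterion}

If $\|\psi-(\psi)_{x,r}\|_{\B_r(x)}\le Cr^\alpha$ for all $x$ in an open set $V$ and all $r\in(0,\rho]$, with fixed $C$ and $\rho$, then $\psi$ has a representative in $\C^{0,\alpha}_\loc(V)$; see \cite[Theorem 2.9]{Giusti}.

\section{Standing assumptions and settings}\label{sec:settings}

All assertions are local. We may therefore assume that $\Omega$ is a ball of radius at most $1$, that the hypotheses hold in the global spaces, and that $u\in\W^{1,2}(\Omega,\R^N)$ has the minimality property of Definition \ref{def:min} on $\Omega$ itself. Then \eqref{eq:morrey} reads
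\begin{equation}\label{eq:sigma}
  \int_{\Omega\cap\B_r(x)}\Gamma\dy\le\Gamma_1r^{n+\sigma}\quad\text{for }x\in\Omega,\ r>0\,,\qquad\text{where }\sigma:=(2-\beta)\alpha-\beta>-1\,.
\end{equation}
For all balls $B\subseteq\Omega$ and all $w\in\W^{1,2}_0(B,\R^N)$ we have
\begin{equation}\label{eq:min}
  \fint_B\big[f(\D u)-f(\D u-\D w)\big]\dx\le\fint_B|g(\,\cdot\,,u-w)-g(\,\cdot\,,u)|\dx\,,
\end{equation}
because $u-w$ is an admissible competitor unless the right-hand side is infinite.

Condition \eqref{eq:g} becomes weaker as $q$ grows. If $q\le2$, we raise $q$ to $2_\sharp$ for $n\ge3$ and to $3$ for $n\le2$. Thus we may assume
\[
  q>2\,.
\]
The hypotheses of Theorem \ref{thm:main} then leave two possibilities.

\begin{setting}\label{set:1}
We have $n\le2$ or $q\le2_\sharp$. In this case $\W^{1,2}$ embeds into $\L^{2(q-1)}$ on balls.
\end{setting}

\begin{setting}\label{set:2}
We have $n\ge3$, $q<2^\ast$, and $\Gamma\in\L^{s_q}(\Omega)$.
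\end{setting}

From now on, $c$ denotes constants which depend only on $n$, $N$, $f$, $\alpha$, $\beta$, $q$, $\Gamma$, and the bound $M$. In particular, they do not depend on the ball under consideration or on the parameters $\lambda$, $K$, $\tau$, $\theta$, $\eps$ below.

\section{Weighted Poincar\'e inequalities}\label{sec:weighted}

The assumptions on $\Gamma$ enter the proof only through the next lemma.

\begin{lemma}[weighted Poincar\'e inequalities]\label{lem:weighted}
Let $B\subseteq\Omega$ be a ball of radius $\rho$, and let $\psi\in\W^{1,2}(B,\R^N)$ have zero mean or zero boundary values. Then \eqref{eq:sigma} implies
\begin{equation}\label{eq:beta}
  \fint_B\Gamma|\psi|^\beta\dx\le c\rho^{(2-\beta)\alpha}\|\D\psi\|_B^\beta\,.
\end{equation}
In Settings \ref{set:1} and \ref{set:2} we also have
\begin{equation}\label{eq:q}
  \fint_B\Gamma|\psi|^q\dx\le c\|\D\psi\|_B^q\,.
\end{equation}
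\end{lemma}

\begin{proof}
For $y\in B$, we sum \eqref{eq:sigma} over dyadic annuli around $y$ and use $\sigma>-1$ to obtain
\[
  \int_B\Gamma(x)|x-y|^{1-n}\dx\le c\sum_{j=0}^\infty(2^{-j}\rho)^{1+\sigma}\le c\rho^{1+\sigma}\,.
\]
Every $\varphi\in\W^{1,1}(B)$ satisfies $|\varphi(x)|\le\fint_B|\varphi|\dy+c\int_B|x-y|^{1-n}|\D\varphi(y)|\dy$ for a.e.\ $x\in B$; see \cite[Lemma 7.16]{GT}. Multiplying by $\Gamma(x)$ and using Fubini's theorem, we find
\begin{equation}\label{eq:trace}
  \fint_B\Gamma|\varphi|\dx\le c\rho^\sigma\fint_B\big(|\varphi|+\rho|\D\varphi|\big)\dx\,.
\end{equation}
H\"older's inequality, \eqref{eq:trace} with $\varphi=|\psi|$, and Poincar\'e's inequality now give \eqref{eq:beta}:
\[
  \fint_B\Gamma|\psi|^\beta\dx\le\Big(\fint_B\Gamma\dx\Big)^{1-\beta}\Big(\fint_B\Gamma|\psi|\dx\Big)^\beta\le c\rho^{\sigma+\beta}\|\D\psi\|_B^\beta\,.
\]
In Setting \ref{set:1} we have $|\psi|^q\in\W^{1,1}(B)$. Then \eqref{eq:trace} and the Sobolev-Poincar\'e inequality yield
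\[
  \fint_B\Gamma|\psi|^q\dx\le c\rho^\sigma\big\||\psi|^{q-1}\big\|_B\big(\|\psi\|_B+\rho\|\D\psi\|_B\big)\le c\rho^{\sigma+q}\|\D\psi\|_B^q\,.
\]
In Setting \ref{set:2} we use instead
\[
  \fint_B\Gamma|\psi|^q\dx\le\Big(\fint_B\Gamma^{s_q}\dx\Big)^{1/s_q}\Big(\fint_B|\psi|^{2^\ast}\dx\Big)^{q/2^\ast}\le c\rho^{q-n/s_q}\|\D\psi\|_B^q\,.
\]
Both $\sigma+q$ and $q-n/s_q=\frac n2(q-2)$ are positive. Since $\rho\le1$, we arrive at \eqref{eq:q}.
\end{proof}

\section{\texorpdfstring{\boldmath$A$}{A}-harmonic splitting}\label{sec:split}

The following lemma applies to arbitrary Sobolev functions. No minimality is involved.

\begin{lemma}[$A$-harmonic splitting]\label{lem:split}
Let $A$ be symmetric with \eqref{eq:A}, let $K\in\mathbb{N}$, and let $v\in\W^{1,2}(\B_\rho,\R^N)$ satisfy $\|\D v\|_{\B_\rho}\le\lambda$. Then there are a ball $B=\B_r$ with $\frac\rho2\le r<\rho$ and a decomposition
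\[
  v=h+e+w\qquad\text{on }B
\]
such that $h$ is $A$-harmonic on $B$, $w\in\W^{1,2}_0(B,\R^N)$, and
\begin{equation}\label{eq:split}
  \|\D h\|_B+\|\D w\|_B\le c\lambda\,,\qquad\|\D e\|_B\le cK^{-1/2}\lambda\,,\qquad\sup_B|\D h|\le cK^{n/2}\lambda\,.
\end{equation}
\end{lemma}

\begin{proof}
For $j=0,\dots,K$ put $r_j:=\frac\rho2\big(1+\frac jK\big)$ and $X_j:=\W^{1,2}_0(\B_{r_j},\R^N)$. By \eqref{eq:A}, the nested spaces $X_0\subseteq\dots\subseteq X_K$ are Hilbert spaces with the inner product
\[
  \langle\varphi,\psi\rangle:=\fint_{\B_\rho}A(\D\varphi,\D\psi)\dx\,,
\]
and $\langle\varphi,\varphi\rangle$ is comparable to $\|\D\varphi\|_{\B_\rho}^2$. The Riesz representation theorem provides $w_j\in X_j$ with
\[
  \langle w_j,\varphi\rangle=\fint_{\B_\rho}A(\D v,\D\varphi)\dx\qquad\text{for all }\varphi\in X_j\,.
\]
This says that $v-w_j$ is $A$-harmonic on $\B_{r_j}$, and the choice $\varphi=w_j$ shows $\|\D w_j\|_{\B_\rho}\le c\lambda$. The difference $e_j:=w_{j+1}-w_j$ is orthogonal to $X_j$, and in particular to $w_j$. By Pythagoras' theorem,
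\[
  \sum_{j=0}^{K-1}\langle e_j,e_j\rangle=\langle w_K,w_K\rangle-\langle w_0,w_0\rangle\le c\lambda^2\,.
\]
Hence $\langle e_j,e_j\rangle\le c\lambda^2/K$ for some $j<K$. We take
\[
  B:=\B_{r_j}\,,\qquad h:=v-w_{j+1}\,,\qquad e:=e_j\,,\qquad w:=w_j\,.
\]
The first two bounds in \eqref{eq:split} follow from $|B|\ge2^{-n}|\B_\rho|$. For $x\in B$, the function $h$ is $A$-harmonic on $\B_{\rho/(2K)}(x)\subseteq\B_{r_{j+1}}$. So \eqref{eq:interior} gives $|\D h(x)|\le c(2K)^{n/2}\|\D h\|_{\B_\rho}\le cK^{n/2}\lambda$.
\end{proof}

\section{Excess improvement}\label{sec:excess}

We measure the excess and the size of the mean values by
\[
  \Phi(x,\rho):=\|\D u-(\D u)_{x,\rho}\|_{\B_\rho(x)}^2\,,\qquad\qquad m(x,\rho):=|(u)_{x,\rho}|+|(\D u)_{x,\rho}|\,.
\]
Recall that $\Phi(x,\rho)\le\|\D u-z\|^2_{\B_\rho(x)}$ for every $z\in\R^{N\times n}$.

\begin{lemma}[excess improvement]\label{lem:excess}
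In Settings \ref{set:1} and \ref{set:2}, for every $M>0$ there are $\theta\in\big(0,\frac14\big]$, $\eps\in(0,1]$, and $C_0>0$ with the following property. If\/ $\B_\rho(x_0)\subseteq\Omega$ and $\lambda\in(0,\eps]$ satisfy
\begin{equation}\label{eq:small}
  \Phi(x_0,\rho)\le\lambda^2\,,\qquad m(x_0,\rho)\le M\,,\qquad\rho^\alpha\le\eps\lambda\,,
\end{equation}
then
\[
  \Phi(x_0,\theta\rho)\le(\theta^\alpha\lambda)^2\qquad\text{and}\qquad m(x_0,\theta\rho)\le m(x_0,\rho)+C_0\lambda\,.
\]
\end{lemma}

\begin{proof}
We assume $x_0=0$ and set
\[
  \xi:=(\D u)_\rho\,,\qquad A:=\D^2f(\xi)\,,\qquad v(x):=u(x)-(u)_\rho-\xi x\,.
\]
Then $(v)_\rho=0$, $\|\D v\|_{\B_\rho}\le\lambda$, and $|u|\le M+|v|$ on $\B_\rho$. For $K\in\mathbb{N}$ to be fixed later, let $v=h+e+w$ on $B$ be the splitting of Lemma \ref{lem:split}. With $b:=\D h+\D e$ we have $\D u=\xi+\D w+b$ on $B$.

\smallskip
\emph{Step 1\textup{:} Comparison.} Quasiconvexity \eqref{eq:qc} and the definition of $R$ give
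\begin{equation}\label{eq:comparison}
\begin{aligned}
  Q_M\|\D w\|_B^2&\le\fint_B\big[f(\xi+\D w)-f(\xi)\big]\dx\\
  &=\fint_B\big[f(\D u)-f(\D u-\D w)\big]\dx-\fint_BA(\D w,b)\dx+\fint_BR(\D w,b)\dx\\
  &=:\mathrm{I}+\mathrm{II}+\mathrm{III}\,.
\end{aligned}
\end{equation}
For the first term we use minimality \eqref{eq:min}, then \eqref{eq:g}, Lemma \ref{lem:weighted} on $\B_\rho$, and finally $\rho^\alpha\le\eps\lambda$ and $\lambda\le\eps$:
\begin{equation}\label{eq:I}
\begin{aligned}
  \mathrm{I}&\le\fint_B\Gamma\,(1+2|u|+|w|)^{q-\beta}|w|^\beta\dx
  \le c\fint_{\B_\rho}\Gamma\,\big(|w|^\beta+|v|^q+|w|^q\big)\dx\\
  &\le c\big(\rho^{(2-\beta)\alpha}\lambda^\beta+\lambda^q\big)
  \le c\big(\eps^{2-\beta}+\eps^{q-2}\big)\lambda^2\,.
\end{aligned}
\end{equation}
Since $h$ is $A$-harmonic and $w\in\W^{1,2}_0(B,\R^N)$, we get from \eqref{eq:split} that
\[
  \mathrm{II}=-\fint_BA(\D w,\D e)\dx\le cK^{-1/2}\lambda^2\,.
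\]
For the last term put $Z:=|\D w|+|b|$, so that $\|Z\|_B\le c\lambda$. In \eqref{eq:R} we estimate $|b|\le|\D e|+|\D h|$ and use the first entry of the minimum for $\D e$, the second for $\D h$. By \eqref{eq:split},
\[
  \mathrm{III}\le\fint_B\big[LZ|\D e|+(\tau Z+L_\tau Z^2)|\D h|\big]\dx\le c\big[K^{-1/2}+K^{n/2}(\tau+L_\tau\eps)\big]\lambda^2\,.
\]
We choose $\tau:=K^{-(n+1)/2}$ and then, as $q>2$ permits, take $\eps=\eps(K)\in(0,1]$ so small that
\[
  \eps^{2-\beta}+\eps^{q-2}+K^{n/2}L_\tau\eps\le K^{-1/2}\,.
\]
Together with the bound for $\D e$ in \eqref{eq:split}, this leaves us with
\begin{equation}\label{eq:close}
  \|\D w\|_B^2+\|\D e\|_B^2\le cK^{-1/2}\lambda^2\,.
\end{equation}

\emph{Step 2\textup{:} Decay.} From $\|\D h\|_B\le c\lambda$ and \eqref{eq:interior} we obtain $|\D^2h|\le c\lambda/\rho$ on $\B_{\rho/4}$. For $\theta\le\frac14$ it follows that $|\D h-\D h(0)|\le c\theta\lambda$ on $\B_{\theta\rho}$. In view of \eqref{eq:close},
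\[
  \Phi(0,\theta\rho)\le\|\D h-\D h(0)+\D e+\D w\|_{\B_{\theta\rho}}^2\le c\big(\theta^2+\theta^{-n}K^{-1/2}\big)\lambda^2\,.
\]
Since $\alpha<1$, we can fix $\theta$ with $c\theta^2\le\frac12\theta^{2\alpha}$. Next we fix $K$ with $c\theta^{-n}K^{-1/2}\le\frac12\theta^{2\alpha}$, and this determines $\eps$. The first claim follows.

For the second claim, we note $|(\D u)_{\theta\rho}-(\D u)_\rho|\le\theta^{-n}\lambda$. Poincar\'e's inequality gives $|(u)_{\theta\rho}-(u)_\rho|\le c\theta^{-n}\rho(M+1)$, and we have $\rho\le\rho^\alpha\le\lambda$.
\end{proof}

\section{Proofs of the partial regularity theorems}\label{sec:proofs}

The regular set is
\begin{equation}\label{eq:reg}
  \reg:=\Big\{x\in\Omega\,:\,\liminf_{\rho\searrow0}\Phi(x,\rho)=0\,,\ \limsup_{\rho\searrow0}m(x,\rho)<\infty\Big\}\,.
\end{equation}
It contains every common $\L^2$-Lebesgue point of $u$ and $\D u$, and so $|\Omega\setminus\reg|=0$.

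\subsection{The main regularity conclusion}\label{sec:mainproof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $x_0\in\reg$, and localize around $x_0$ as in Section \ref{sec:settings}. Let $\theta$, $\eps$, $C_0$ be given by Lemma \ref{lem:excess} for $M:=2+\limsup_{\rho\searrow0}m(x_0,\rho)$. Choose $\lambda\in(0,\eps]$ with $C_0\lambda\le1-\theta^\alpha$. By \eqref{eq:reg} there is $\rho>0$ with $\rho^\alpha\le\eps\lambda$ such that
\[
  \B_\rho(x)\Subset\Omega\,,\qquad\Phi(x,\rho)<\lambda^2\,,\qquad m(x,\rho)<M-1
\]
hold for $x=x_0$. By continuity they hold for all $x$ in an open neighborhood $V$ of $x_0$.

Put $\rho_k:=\theta^k\rho$ and $\lambda_k:=\theta^{k\alpha}\lambda$. Then $\rho_k^\alpha\le\eps\lambda_k$, $\lambda_k\le\eps$, and $C_0\sum_{k=0}^\infty\lambda_k\le1$. Induction with Lemma \ref{lem:excess} therefore gives
\[
  \Phi(x,\rho_k)\le\lambda_k^2\qquad\text{and}\qquad m(x,\rho_k)\le M-1+C_0\sum_{i<k}\lambda_i\le M
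\]
for all $x\in V$ and $k\ge0$. For $\rho_{k+1}<r\le\rho_k$ we infer
\[
  \Phi(x,r)\le\theta^{-n}\Phi(x,\rho_k)\le\theta^{-n-2\alpha}\lambda^2(r/\rho)^{2\alpha}\,.
\]
By Campanato's criterion, $u\in\C^{1,\alpha}_\loc(V,\R^N)$. In particular $V\subseteq\reg$, so that $\reg$ is open.
\end{proof}

\subsection{A priori \texorpdfstring{\boldmath$\L^\infty$}{L-infinity} minimizers}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
After localization $u$ is bounded, and we let $c$ depend on its bound. Settings \ref{set:1} and \ref{set:2} were needed only in \eqref{eq:I}. We recover this estimate by modifying the splitting in the proof of Lemma \ref{lem:excess} so that $w$ is bounded.

Moving a constant from $h$ to $e$, we may assume that $h$ has zero mean on $B$. Then $|h|\le cK^{n/2}\eps\le c$ on $B$ by \eqref{eq:split}, if we also require $\eps\le K^{-n/2}$. Hence $|v-h|\le S$ on $B$ for some $S\le c$. Let $T\colon\R^N\to\R^N$ truncate each component at $\pm S$, and set
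\[
  \widetilde e:=T(e)\,,\qquad\widetilde w:=v-h-\widetilde e=T(v-h)-T(v-h-w)\,.
\]
Then $|\D\widetilde e|\le|\D e|$ and $|\widetilde w|\le\min\{|w|,c\}$, and in particular $\widetilde w\in\W^{1,2}_0(B,\R^N)$. So $v=h+\widetilde e+\widetilde w$ has all the properties listed in Lemma \ref{lem:split}. For this splitting, \eqref{eq:beta} alone gives
\[
  \mathrm{I}\le c\fint_{\B_\rho}\Gamma|\widetilde w|^\beta\dx\le c\eps^{2-\beta}\lambda^2\,.
\]
The rest of the argument is unchanged.
\end{proof}

\subsection{A priori \texorpdfstring{\boldmath$\W^{1,\infty}$}{Lipschitz} minimizers}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
After localization $|\D u|\le S$ for some $S$. Take a convex $\chi\in\C^2(\R)$ with $\chi=0$ on $(-\infty,S^2]$ and $\chi'=1$ on $[S^2+1,\infty)$, and put $\widetilde f(z):=f(z)+\chi(|z|^2)$. Then $\D^2\widetilde f(z)\ge\D^2f(z)+2\chi'(|z|^2)\,\mathrm{Id}$ is uniformly positive definite. Thus $\widetilde f$ is $2$-strictly quasiconvex, and it has at most quadratic growth. Since $\widetilde f\ge f$ and $\widetilde f(\D u)=f(\D u)$, the function $u$ remains a local minimizer when $f$ is replaced by $\widetilde f$. Now Theorem \ref{thm:bounded} applies.
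\end{proof}

\section{The limit exponent in Massari's regularity theorem}\label{sec:massari}

We follow the reduction to graphs of \cite[Section 8]{SS24}. As there, the starting point is Massari's theorem \cite{Massari}. Under the hypotheses of Theorem \ref{thm:massari}, and with $E$ represented by its points of density one, it states that $\partial^\ast\!E\cap U$ is a $\C^1$ hypersurface which is relatively open in $\partial E\cap U$. It also states that $(\partial E\setminus\partial^\ast\!E)\cap U$ is empty for $n\le6$ and has Hausdorff dimension at most $n-7$ otherwise.

\begin{proof}[Proof of Theorem \ref{thm:massari}]
Around a given point of $\partial^\ast\!E\cap U$ we choose coordinates and a cylinder $\Omega\times(-2S,2S)\Subset U$ over a ball $\Omega\subseteq\R^n$, in which $E$ is the subgraph of some $u\in\C^1(\overline\Omega)$ with $|u|<S$. Let $T$ be the truncation at $\pm S$, and set
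\[
  f(z):=\sqrt{1+|z|^2}\,,\qquad g(x,y):=-\int_0^{T(y)}H(x,t)\dt\,,\qquad\Gamma(x):=\|H(x,\,\cdot\,)\|_{\L^p(-S,S)}\,,
\]
where we redefine $H(x,\,\cdot\,)$ as $0$ for the null set of $x$ with $\Gamma(x)=\infty$. Suppose that $w\in\W^{1,2}(\Omega)$ equals $u$ outside a compact subset of $\Omega$. The subgraph of $T(w)$ has perimeter $\int_\Omega f(\D(T(w)))\dx\le\int_\Omega f(\D w)\dx$ in the cylinder \cite[Theorem 14.6]{GiustiBV}. Using it as a competitor for $E$, we find $\F[u]\le\F[w]$. So $u$ is a local minimizer.

By H\"older's inequality, \eqref{eq:g} holds with $q=\beta=1-\frac1p$, and $\Gamma\in\L^p(\Omega)\subseteq\L^{1,n-n/p}(\Omega)$. This is \eqref{eq:morrey} with $\alpha=\frac{\beta-n/p}{2-\beta}=\frac{p-(n+1)}{p+1}$. As $u$ is $\C^1$, we have $\reg=\Omega$, and Theorem \ref{thm:lip} yields $u\in\C^{1,\alpha}_\loc(\Omega)$.
\end{proof}

\phantomsection
\end{document}
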